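\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Lagrangian descriptors detect every bifurcation of the collinear stretch orbit in KCN-type molecular systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrangian descriptors have been observed numerically to reproduce the bifurcations and the invariant manifolds of the stretch periodic orbit on top of the collinear barrier of KCN. We prove this agreement for the full nonlinear Hamiltonian and for any smooth potential energy surface with a collinear saddle. The main result is an equivalence: while the orbit is stable, the long-time contours of the $p$-norm descriptor close to it fail to be ellipses exactly at the bifurcation energies. No genericity assumption is needed, so no resonance of any order is missed. If the bending force constant has simple zeros along the orbit, a resonance of order $n$ has a contrast of exact order $n^{-p-3/2}$. When the orbit is unstable with Floquet exponent $\lambda$, valleys of the descriptor locate its global manifolds with an error $O(e^{-2\lambda\tau})$ in the integration time $\tau$, and this exponent is optimal. Finally, for analytic surfaces and energies just above the barrier, minimizing the descriptor is shown to select this orbit.
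\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The phase space of a Hamiltonian system is organized around its periodic orbits (POs). Invariant tori enclose the stable ones, and invariant manifolds issue from the unstable ones. As the energy varies, the rotation number of a stable PO passes through rational values, where new orbits can branch off. These resonances are dense, and the islands born at those of high order are extremely thin. It is therefore not obvious that a scalar diagnostic can register all of them.

Lagrangian descriptors (LDs)~\cite{JM09,Mancho13} are among the simplest such diagnostics, since they only require integrating a positive function along trajectories. Their ability to reveal manifolds has been proved for linear saddles, for nonlinear saddles with the descriptor evaluated in normal-form coordinates, and for quadratic normal forms~\cite{Lopesino15,Lopesino17,Naik19}; see Ref.~\cite{Wiggins26} for a recent account. There are also flows in which LDs fail~\cite{RH15}. One remedy is to design an integrand that vanishes on a known PO~\cite{Krajnak20}, much as the fast Lyapunov indicator has been modified to single out a chosen orbit~\cite{Guzzo14}. For the unmodified arc length, Junginger \emph{et al.}~\cite{Junginger17} conjectured that the minimizing trajectory is the PO at a saddle. In regular regions, LDs are understood as time averages~\cite{Mezic99,Lopesino17}. To our knowledge, their detection of resonant bifurcations has been supported only by computations, such as those of Ref.~\cite{Katsanikas21}.

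Potassium cyanide is a demanding test case. Its potential energy surface (PES)~\cite{Parraga13} has a collinear saddle, and the stretch PO above it becomes stable over a wide energy range~\cite{Parraga18}. Revuelta, Arranz, Benito and Borondo~\cite{Revuelta23,Revuelta24} studied this orbit with LDs and drew three numerical conclusions: its manifolds are the ones that the LDs single out; the LD plots change in accordance with its bifurcations; and the lines in the plots match directly computed manifolds. They tabulated the bifurcations up to order ten and pointed out the island chains of orders four and six.

In this work, each of these conclusions is given a quantitative form and proved for the descriptor used in Ref.~\cite{Revuelta24}, in the original molecular coordinates. The central statement, Theorem~\ref{thm:main}, characterizes the bifurcation energies of \emph{all} orders in terms of the LD alone. Its mechanism is as follows. A PO above a saddle can only become stable if the bending force constant changes sign along it. At that instant the phase of the bending momentum is stationary, and this produces a singularity that no resonant average can remove. The same mechanism gives the exact decay of the contrast with the resonance order.

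Section~\ref{sec:system} describes the system, and Sec.~\ref{sec:methods} relates the LDs to the linearized motion. The results and their proofs are given in Sec.~\ref{sec:results}. Section~\ref{sec:summary} summarizes them and states their limits. All numerical data for KCN are taken from Ref.~\cite{Revuelta24}; no new computations are reported.

\section{System}\label{sec:system}

With the CN bond frozen and no overall rotation, the Hamiltonian in Jacobi coordinates is
\begin{equation}\label{eq:H}
\mathcal H=\frac{P_R^2}{2\mu_1}+g(R)\frac{P_\theta^2}{2}+V(R,\theta),
\qquad g(R)=\frac1{\mu_1R^2}+\frac1{\mu_2r_{\rm eq}^2}>0 .
\end{equation}
We let $V$ be any smooth PES. As for every triatomic molecule, it satisfies $V(R,\pi+x)=V(R,\pi-x)$. The stretch potential and the bending force constant of the collinear configuration are
\[
U(R)=V(R,\pi),\qquad K(R)=\partial_\theta^2V(R,\pi).
\]
The standing assumption is that this configuration is the top of a barrier:
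\begin{equation}\label{eq:saddle}
U'(R_s)=0,\qquad U''(R_s)>0,\qquad K(R_s)<0 .
\end{equation}
We consider energies $E>E_s=U(R_s)$ for which there are turning points $R_-<R_s<R_+$ with $U(R_\pm)=E$, $U'(R_\pm)\ne0$, and $U<E$ between them. The invariant plane $\theta=\pi$, $P_\theta=0$ then contains a stretch PO $\Gamma$, of period $T$. Along $\Gamma$, we regard $g$ and $K$ as $T$-periodic functions of time.

In KCN, $E_s\approx939.6\,$cm$^{-1}$. The orbit $\Gamma$ is stable between $1343.2$ and $4220.6\,$cm$^{-1}$, and unstable on both sides of this window.

\section{Methods}\label{sec:methods}

We first define the descriptor, and then expand it around $\Gamma$. Throughout, $c$ and $C$ denote positive constants that may change from line to line, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Lagrangian descriptors}

For $z=(R,\theta,P_R,P_\theta)$ and $0<p\le1$, let
\begin{equation}\label{eq:LD}
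M_\pm(z,\tau)=\pm\int_0^{\pm\tau}F\,\dd t,\qquad F=\sum_{i=1}^4|\dot z_i|^p .
\end{equation}
The value used for KCN is $p=0.4$. Results for $M_+$ and stable manifolds pass to $M_-$ and unstable manifolds by time reversal. We write $F_0(t)$ for the integrand on $\Gamma$ and $\bar F$ for its mean. The inequality
\begin{equation}\label{eq:holder}
\bigl|\,|u+v|^p-|u|^p\bigr|\le|v|^p
\end{equation}
shows that $F$ is locally H\"older continuous with exponent $p$.

\subsection{The linearized motion}

We use the surface of section along the minimum energy path, $R=R_{\rm MEP}(\theta)$ with $P_R<0$, where $R_{\rm MEP}$ is smooth, symmetric about $\pi$, and equal to $R_s$ there. At fixed energy it has the canonical coordinates
\[
w=\bigl(\theta-\pi,\;P_\theta+P_R\,R_{\rm MEP}'(\theta)\bigr),
\]
and $\Gamma$ crosses it at $w=0$. Let $\Pi$ be the Poincar\'e map and $T(w)$ the return time. Put $x=\theta-\pi$ and $y=P_\theta$. The reflection $(x,y)\mapsto(-x,-y)$ commutes with the flow. Hence $\Pi(w)$ and the bending variables $(x,y)(t)$ are odd in $w$, whereas $T(w)$ and $(R,P_R)(t)$ are even.

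The part of $(x,y)(t)$ that is linear in $w$, denoted $(x_w,y_w)$, solves
\begin{equation}\label{eq:var}
\dot x=g\,y,\qquad \dot y=-K\,x .
\end{equation}
Every solution arises from exactly one $w$. The transverse monodromy matrix $\cM=D\Pi(0)$ has unit determinant, and $(x_w,y_w)(t+T)=(x_{\cM w},y_{\cM w})(t)$.

By parity, on bounded time intervals $(\dot R,\dot P_R)$ differs from its value on $\Gamma$ by $O(|w|^2)$, and $(\dot\theta,\dot P_\theta)=(gy_w,-Kx_w)+O(|w|^3)$. Equation~\eqref{eq:holder} gives
\begin{equation}\label{eq:Fexp}
F(t;w)=F_0(t)+\ell(t;w)+O(|w|^{2p}),\qquad \ell(t;w)=|gy_w|^p+|Kx_w|^p .
\end{equation}
Thus the LD has a cusp at $\Gamma$. Its amplitude and its long-time profile are
\begin{equation}\label{eq:AB}
A(w,\tau)=\lim_{\epsilon\to0^+}\frac{M_+(\epsilon w,\tau)-M_+(0,\tau)}{\epsilon^p}=\int_0^\tau\ell(t;w)\,\dd t,
\qquad
B_E(w)=\lim_{\tau\to\infty}\frac{A(w,\tau)}{\tau}.
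\end{equation}
Both are defined from values of the LD alone. The function $a(w)=A(w,T)$ is even, homogeneous of degree $p$, and $p$-H\"older. It is positive for $w\neq0$, because $g>0$ and $K\ne0$ near $t=0$. Therefore
\begin{equation}\label{eq:Asum}
a(w)\asymp|w|^p,\qquad A(w,NT)=\sum_{k=0}^{N-1}a(\cM^kw).
\end{equation}

To follow the nonlinear flow over many periods, define
\[
S(w,t)=\int_0^t[F(t';w)-\bar F]\,\dd t',\qquad G(t)=S(0,t),\qquad f(w)=S(w,T(w)).
\]
The function $G$ is $T$-periodic and Lipschitz, and $T(w)=T+O(|w|^2)$. For small $w,w'$ and $t,t'\in[0,4T]$, Eqs.~\eqref{eq:holder} and~\eqref{eq:Fexp} yield
\begin{gather}
S(w,t)=G(t)+A(w,t)+O(|w|^{2p}),\qquad f(w)=a(w)+O(|w|^{2p}),\label{eq:Sexp}\\
|S(w,t)-S(w',t')|\le C\bigl(|w-w'|^p+|t-t'|\bigr).\label{eq:Shol}
\end{gather}
If $w_k=\Pi^k(w)$ is reached at time $t_k$, then for any $N$ with $t_N\le\tau$ we have the exact identity
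\begin{equation}\label{eq:split}
M_+(w,\tau)-\bar F\tau=\sum_{k=0}^{N-1}f(w_k)+S(w_N,\tau-t_N).
\end{equation}

\begin{lemma}\label{lem:sum}
Let $N=\lfloor\tau/T\rfloor\ge1$. If $\rho$ is small and $|w_k|\le\rho$ for $k\le4N$, then
\[
M_+(w,\tau)-M_+(0,\tau)=\sum_{k=0}^{N-1}a(w_k)+O(\rho^p+N\rho^{2p}),
\]
uniformly on compact energy intervals.
\end{lemma}

\begin{proof}
Let $N'\le4N$ be the number of returns completed by time $\tau$. Then $t_{N'}=N'T+O(N\rho^2)$ and $N'=N+O(1+N\rho^2)$. Apply Eq.~\eqref{eq:split} with $N'$. By Eq.~\eqref{eq:Sexp}, the last term is $G(\tau)+O(\rho^p+N\rho^2)$, and each $f(w_k)$ is $a(w_k)+O(\rho^{2p})$. Replacing $N'$ by $N$ in the sum costs $O(\rho^p+N\rho^{2+p})$. Finally, $G(\tau)=M_+(0,\tau)-\bar F\tau$.
\end{proof}

\subsubsection{Stability and bifurcation energies}

If $|\Tr\cM|>2$, the eigenvalues of $\cM$ are $\Lambda$ and $1/\Lambda$, with $|\Lambda|=e^{\lambda T}>1$. Otherwise $\Tr\cM=2\cos\sigma$. Following Ref.~\cite{Revuelta24}, we call $E$ a \emph{bifurcation energy} of order $n$ if
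\begin{equation}\label{eq:bif}
\Tr\cM=2\cos(2\pi m/n),\qquad \gcd(m,n)=1 .
\end{equation}
We also set $q=\operatorname{lcm}(2,n)$, so that $n\le q\le2n$. The next observation is the only information about the PES that the main theorem requires.

\begin{lemma}\label{lem:K}
If $|\Tr\cM|\le2$, then $K$ changes sign along $\Gamma$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:saddle}, $K<0$ at $t=0$. If $K\le0$ everywhere, Eq.~\eqref{eq:var} has nonnegative coefficients. The solution starting at $(1,0)$ then has $x(T)>1$, and the one starting at $(0,1)$ has $y(T)>1$. Hence $\Tr\cM>2$.
\end{proof}

\section{Results}\label{sec:results}

We begin just above the barrier in Sec.~\ref{sec:low}. Section~\ref{sec:bif} treats the bifurcations and contains the main result. Section~\ref{sec:man} determines the accuracy with which the LDs locate the invariant manifolds.

\subsection{Phase-space structures for low energies}\label{sec:low}

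Close to $E_s$, the LD distinguishes $\Gamma$ from all other orbits of the energy shell, however complicated the rest of the dynamics may be.

\begin{theorem}\label{thm:low}
Suppose that $V$ is analytic, that $\{V\le E_1\}$ is compact for some $E_1>E_s$, and that the saddle is the only critical point of $V$ at the level $E_s$. For every $E>E_s$ sufficiently close to $E_s$, the following hold on the shell $\mathcal H=E$.

(a) As $\tau\to\infty$, $M_+(z,\tau)-\bar F\tau$ stays bounded if $z$ lies on the stable manifold of $\Gamma$, and tends to $+\infty$ otherwise.

(b) Every minimizer of $M_++M_-$ lies within $O(e^{-\lambda\tau})$ of $\Gamma$.
\end{theorem}

\begin{proof}
Near a saddle--center equilibrium of an analytic Hamiltonian with two degrees of freedom, there are analytic canonical coordinates $(\xi,\eta,u,v)$ in which $\mathcal H$ depends only on $\xi\eta$ and $u^2+v^2$~\cite{Moser58}. Put $\epsilon=E-E_s$. Fix a small $\delta$, and let $Q_\delta$ be the part of the shell in this chart with $|\xi|,|\eta|\le\delta$.

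In $Q_\delta$, the quantity $u^2+v^2$ is a smooth function of $\xi\eta$ and $E$, and $\Gamma=\{\xi=\eta=0\}$. Along a trajectory, $(u,v)$ rotates uniformly, while $\xi$ grows and $\eta$ decays exponentially at the constant rate $\lambda+O(|\xi\eta|)$. This rate and the angular velocity are bounded above and below uniformly in $\epsilon$. On $\Gamma$ we have $F=O(\epsilon^{p/2})$.

For $z\in Q_\delta$, let $\hat z\in\Gamma$ have the same polar angle in $(u,v)$. Then
\[
|z-\hat z|\le C\bigl(|\xi|+|\eta|+|\xi\eta|^{1/2}\bigr)\le C(|\xi|+|\eta|).
\]
Since $\hat z(t)$ rotates uniformly, the integral of $F(\hat z)-\bar F$ over any time interval is $O(\epsilon^{p/2})$.

Consider one stay in $Q_\delta$. The times with $|\xi|+|\eta|\le\epsilon$ form an interval, on which $\int|F(z)-F(\hat z)|\,\dd t=O(\epsilon^p)$. The remaining times have total length $O(\ln(1/\epsilon))$, and there we use $F\ge0$. So every stay, or part of one, satisfies
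\[
\int(F-\bar F)\,\dd t\ge-\kappa,\qquad \kappa=C\epsilon^{p/2}\ln(1/\epsilon).
\]

Outside $Q_{\delta/2}$, compactness gives $F\ge c_1>0$ uniformly for small $\epsilon$. A trajectory leaving $Q_{\delta/2}$ must next cross $Q_\delta\setminus Q_{\delta/2}$, which takes at least a fixed time $t_*>0$. If it spends a time $\tau_{\rm out}$ outside $Q_{\delta/2}$ during $[0,\tau]$, it therefore visits $Q_{\delta/2}$ at most $1+\tau_{\rm out}/t_*$ times. For small $\epsilon$,
\begin{equation}\label{eq:coercive}
M_+(z,\tau)-\bar F\tau\ge\Bigl(c_1-\bar F-\frac{\kappa}{t_*}\Bigr)\tau_{\rm out}-\kappa\ge\frac{c_1}2\tau_{\rm out}-\kappa .
\end{equation}
If $\tau_{\rm out}$ is bounded, the trajectory eventually remains in $Q_{\delta/2}$. Then $\xi=0$, so $z$ is on the stable manifold. Conversely, on that manifold $|z-\hat z|$ decays exponentially, and $M_+-\bar F\tau$ is bounded. This proves (a).

On $\Gamma$, $M_++M_--2\bar F\tau=O(\epsilon^{p/2})$. By Eq.~\eqref{eq:coercive} and its backward version, a minimizer spends a time $O(\kappa)<t_*$ outside $Q_{\delta/2}$ during $[-\tau,\tau]$. For $\tau>t_*$ it thus stays in $Q_\delta$ throughout. Hence $|\xi(0)|$ and $|\eta(0)|$ are exponentially small, their common rate is $\lambda+O(e^{-c\tau})$, and both are $O(e^{-\lambda\tau})$.
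\end{proof}

Part (b) establishes, near threshold and for large $\tau$, the $p$-norm version of the conjecture in Ref.~\cite{Junginger17}.

\subsection{Bifurcation scheme and stabilization above the barrier}\label{sec:bif}

We now allow any of the energies described in Sec.~\ref{sec:system}, and any smooth PES that satisfies Eq.~\eqref{eq:saddle}.

\begin{theorem}\label{thm:main}
For every $0<p\le1$ and $w\ne0$, the limit $B_E(w)$ exists in $[0,\infty]$. Exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] $|\Tr\cM|>2$. Then $B_E$ is zero on the stable eigenline and infinite off it.
\item[(ii)] $|\Tr\cM|=2$ and $\cM\ne\pm I$. Then $B_E$ is finite and positive on the eigenline. Off it, $A\asymp\tau^{1+p}$ and $B_E=\infty$.
\item[(iii)] $\cM$ is conjugate to an irrational rotation. Then $B_E$ is finite and positive, and its contours are ellipses.
\item[(iv)] $\cM$ is conjugate to a rational rotation. Then $B_E$ is finite and positive, and its contours are not ellipses.
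\end{enumerate}
Thus $E$ is a bifurcation energy if and only if $B_E(w)>0$ for all $w\neq0$ and the contours of $B_E$ are not ellipses.

Moreover, on an open energy interval where $|\Tr\cM|<2$ and the trace is not constant on any subinterval, the map $E\mapsto B_E|_{\{|w|=1\}}$ is discontinuous, in the uniform norm, exactly at the bifurcation energies.
\end{theorem}

\begin{proof}
Since $A$ increases with $\tau$, it suffices to take $\tau=NT$ and use Eq.~\eqref{eq:Asum}. In case (i), $a(\cM^kw)\asymp|\Lambda|^{-pk}$ on the stable eigenline, and $a(\cM^kw)\asymp|\Lambda|^{pk}$ off it. In case (ii), write $\cM=\pm(I+\mathcal N)$ with $\mathcal N^2=0$. Then $a(\cM^kw)=a(w+k\mathcal Nw)$. This equals $a(w)$ on the eigenline, and $k^pa(\mathcal Nw)+O(1)$ off it.

In the other two cases, choose a complex coordinate $\zeta=re^{i\varphi}$, real-linear in $w$, in which $\cM$ acts as $\zeta\mapsto e^{i\sigma}\zeta$. Write $a(w)=Tr^p\alpha(\varphi)$. Then
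\begin{equation}\label{eq:b}
B_E=r^pb(\varphi),\qquad b(\varphi)=\lim_{N\to\infty}\frac1N\sum_{k=0}^{N-1}\alpha(\varphi+k\sigma)>0 .
\end{equation}
For irrational $\sigma/2\pi$, equidistribution makes $b$ constant, which proves (iii).

For (iv) we use the amplitude--phase form of Eq.~\eqref{eq:var}, as in accelerator optics~\cite{Courant58}. There is a complex solution $(X,Y)$ with $x_w=\operatorname{Re}(\zeta X)$ and $y_w=\operatorname{Re}(\zeta Y)$. Its Wronskian $W=\operatorname{Im}(\bar XY)$ is a nonzero constant, so neither $X$ nor $Y$ vanishes. Their phases satisfy
\begin{equation}\label{eq:phases}
\dot\psi_X=\frac{gW}{|X|^2},\qquad \dot\psi_Y=\frac{KW}{|Y|^2}.
\end{equation}
We also need the classical expansion
\[
|\cos\varphi|^p=\sum_{j\in\mathbb Z}c_je^{2ij\varphi},\qquad
c_j=\frac{\Gamma(p+1)}{2^p\,\Gamma(1+p/2+j)\,\Gamma(1+p/2-j)},
\]
where $\Gamma(\cdot)$ is Euler's function. For $0<p\le1$ no $c_j$ vanishes, and $|c_j|\asymp(1+|j|)^{-1-p}$. Inserting this series in the definition of $a$ gives $\alpha=\sum_jc_j\nu_je^{2ij\varphi}$, with
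\begin{equation}\label{eq:nu}
\nu_j=\frac1T\int_0^T\Bigl(|gY|^pe^{2ij\psi_Y}+|KX|^pe^{2ij\psi_X}\Bigr)\dd t .
\end{equation}
For $\sigma=2\pi m/n$, the average in Eq.~\eqref{eq:b} retains the terms with $n\mid2j$, that is,
\begin{equation}\label{eq:bres}
b(\varphi)=\sum_{k\in\mathbb Z}c_{kq/2}\,\nu_{kq/2}\,e^{ikq\varphi}.
\end{equation}

Suppose that a contour of $B_E$ were an ellipse. It is centered at the origin and invariant under $\cM$, because $B_E$ is even and $B_E\circ\cM=B_E$. We may therefore choose $\zeta$ so that it is a circle. Then $b$ is constant, and $\nu_{kq/2}=0$ for all $k\ne0$.

Let $\nu$ be the positive measure on the circle $\mathbb R/(2\pi/q)\mathbb Z$ that is the sum of the image of $T^{-1}|gY|^p\dd t$ under $\psi_Y$ and the image of $T^{-1}|KX|^p\dd t$ under $\psi_X$, for $0\le t\le T$. Its Fourier coefficients are the $\nu_{kq/2}$. Hence $\nu$ would be a multiple of Lebesgue measure.

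However, Lemma~\ref{lem:K} provides a time $t_0\in(0,T)$ with $K=0$. By Eq.~\eqref{eq:phases}, $|\psi_Y(t)-\psi_Y(t_0)|\le C(t-t_0)^2$. Since $|gY|$ is bounded below, for every small $d$ there is an arc of length $2Cd^2$ whose $\nu$-measure is at least $cd$. No multiple of Lebesgue measure has this property. This proves (iv).

For the last assertion, choose $\zeta$ continuously in $E$. The function $r^pc_0\nu_0$ is then continuous in $E$, and it equals $B_E$ at the irrational energies. At a bifurcation energy, Eq.~\eqref{eq:bres} and $|\nu_j|\le\nu_0$ give $|b-c_0\nu_0|\le Cq^{-p}$. Bifurcation energies approaching an irrational energy have $q\to\infty$, so $B_E$ is continuous there. On the other hand, the irrational energies are dense, and $b$ is nonconstant at each bifurcation energy. So $B_E$ is discontinuous at each of these.
\end{proof}

The backward average in Eq.~\eqref{eq:b} equals the forward one. Statements (iii) and (iv) therefore also hold for the sum $M_++M_-$ plotted in Ref.~\cite{Revuelta24}.

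It is familiar that time averages \emph{may} vary along a resonant torus~\cite{Mezic99}, and discontinuities at rational rotation numbers occur for other averages of linear systems~\cite{Beyn22}. The content of Theorem~\ref{thm:main} is that here they \emph{must} vary, at every resonance. This can fail without the barrier. If $g$ and $K>0$ are constant along the orbit, the phases are linear in time, and $\nu$ is uniform at every resonance.

\subsubsection{Contrast of the resonances}

The visibility of a bifurcation is measured by the contrast
\[
\mathcal C=\frac{\max b-\min b}{\langle b\rangle},
\]
where $\langle b\rangle=c_0\nu_0$ is the angular mean. For $|\Tr\cM|<2$, it does not depend on the choice of $\zeta$.

\begin{theorem}\label{thm:contrast}
Let $J$ be a compact energy interval on which $|\Tr\cM|<2$ and all zeros of $t\mapsto K(R(t))$ are simple. There are $c,C>0$ such that, at every bifurcation energy in $J$,
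\begin{equation}\label{eq:contrast}
c\,n^{-p-3/2}\le\mathcal C\le C\,n^{-p-3/2}.
\end{equation}
If there are exactly two zeros per period, the least period of $b$ is $2\pi/q$.
\end{theorem}

\begin{proof}
The number $L$ of zeros $t_1,\dots,t_L\in(0,T)$ is constant on $J$, and $L\ge2$ by Lemma~\ref{lem:K}. In the second term of Eq.~\eqref{eq:nu}, the phase is never stationary and the amplitude has bounded variation. An integration by parts shows that this term is $O(1/j)$. In the first term, the amplitude is smooth and the phase has nondegenerate critical points exactly at the $t_l$. The stationary-phase formula~\cite{Stein93} gives, for $j\ge1$ and uniformly on $J$,
\begin{equation}\label{eq:stat}
\nu_j=j^{-1/2}\sum_{l=1}^LA_l\,e^{2ij\psi_Y(t_l)\pm i\pi/4}+O(j^{-1}),\qquad
A_l=\frac{|gY|^p}{T}\sqrt{\frac{\pi}{|\ddot\psi_Y|}}\;\Bigg|_{t_l}>0 .
\end{equation}
The sign in each term is that of $\ddot\psi_Y(t_l)$. Thus $|c_j\nu_j|\le C|j|^{-p-3/2}$ for $j\neq0$, and summing Eq.~\eqref{eq:bres} proves the upper bound.

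For the lower bound we must exclude cancellation among the $L$ terms. Fix an integer $k_0$. By Dirichlet's simultaneous approximation theorem, there is an integer $1\le k\le16^L$ such that all the angles $kk_0q\,\psi_Y(t_l)$ lie within $\pi/8$ of $2\pi\mathbb Z$. For $j=kk_0q/2$, Eq.~\eqref{eq:stat} gives
\[
\operatorname{Re}\nu_j\ge j^{-1/2}\cos(3\pi/8)\sum_lA_l-Cj^{-1}\ge c\,j^{-1/2},
\]
provided that $k_0$ is large enough. This choice of $k_0$ depends only on $J$, so $j\asymp q\asymp n$. The oscillation of $b$ is at least the modulus of any of its nonconstant Fourier coefficients. Hence it is at least $|c_j\nu_j|\ge c\,n^{-p-3/2}$.

If $L=2$, then $\psi_Y$ has one interior local maximum and one interior local minimum. The density of $\nu$ is unbounded to the left of the first critical value and to the right of the second, and it is bounded elsewhere. So exactly one point of the circle has an unbounded density on its left, and no nontrivial translation preserves $\nu$. Since no $c_j$ vanishes, a period of $b$ shorter than $2\pi/q$ would provide such a translation.
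\end{proof}

For $p=0.4$ the contrast decays only as $n^{-1.9}$. Table~\ref{tab:q} lists the symmetries implied for KCN. The values $q=4$ and $q=6$ agree with the two island chains reported in Ref.~\cite{Revuelta24}.

\begin{table}[h]
\caption{Some bifurcation energies of $\Gamma$ in KCN, from Ref.~\cite{Revuelta24}. At each of them, the angular profile $b$ is nonconstant and has $q$-fold symmetry.}\label{tab:q}
\begin{tabular}{lccccccc}
\hline\hline
$(n,m)$ & $(8,1)$ & $(7,1)$ & $(6,1)$ & $(5,1)$ & $(4,1)$ & $(3,1)$ & $(5,2)$\\
$E$ (cm$^{-1}$) & 1738.9 & 1853.0 & 2022.6 & 2287.5 & 2723.7 & 3453.5 & 3922.5\\
$q$ & 8 & 14 & 6 & 10 & 4 & 6 & 10\\
\hline\hline
\end{tabular}
\end{table}

\subsubsection{Finite distances and finite integration times}

A computed LD plot involves neither of the limits in Eq.~\eqref{eq:AB}. We next show that the profile $b$ is present in the nonlinear LD at finite $r$ and $\tau$, including at energies slightly off resonance. Let $N=\lfloor\tau/T\rfloor$, and define
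\[
\mathcal D(r,\varphi,\tau)=\frac{M_+(w,\tau)-M_+(0,\tau)}{\tau\,r^p}.
\]

\begin{theorem}\label{thm:finite}
(a) Fix an energy with $|\Tr\cM|<2$. Then $\mathcal D\to b(\varphi)$ uniformly in $\varphi$ as $\tau\to\infty$ and $\tau r^2\to0$.

(b) Let $E_*$ be a bifurcation energy of order $n\ge3$, $n\ne4$, with profile $b_*$. Choose $\zeta$ smoothly in $E$, let $\beta(E)$ be the first Birkhoff twist coefficient of $\Pi$, and put
\[
\Delta=\sigma(E)+\beta(E)r^2-\sigma(E_*).
\]
For $E$ near $E_*$, small $r$, and $1\le N\le r^{-3}$,
\begin{equation}\label{eq:ring}
\mathcal D=\int_0^1b_*(\varphi+uN\Delta)\,\dd u+O\bigl(N^{-1}+r^p+|E-E_*|^p+(Nr^3)^{2p}\bigr).
\end{equation}
The implied constant may depend on $E_*$.
\end{theorem}

\begin{proof}
(a) Since $\Pi(\zeta)=e^{i\sigma}\zeta+O(|\zeta|^3)$, its iterates satisfy $\zeta_k=e^{ik\sigma}\zeta+O(kr^3)$ for $k\le4N$ when $Nr^2$ is small. Lemma~\ref{lem:sum} and the H\"older continuity of $a$ give
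\[
\mathcal D=\frac1N\sum_{k=0}^{N-1}\alpha(\varphi+k\sigma)+O\bigl(N^{-1}+r^p+(Nr^2)^p\bigr).
\]
The average converges uniformly to $b$.

(b) The map $\Pi$ is odd and area preserving, and $e^{4i\sigma}\ne1$ near $E_*$. Birkhoff normalization~\cite{MHO09} gives a coordinate $\tilde\zeta=\zeta+O(|\zeta|^3)$, smooth in $E$, in which
\begin{equation}\label{eq:BNF}
\tilde\zeta\mapsto e^{i(\sigma+\beta|\tilde\zeta|^2)}\tilde\zeta+O(|\tilde\zeta|^5).
\end{equation}
Set $\omega=\sigma(E_*)+\Delta$. For $k\le4N$, induction gives
\[
|\tilde\zeta_k|=r\,[1+O(r^2+kr^4)],\qquad
\arg\tilde\zeta_k=\varphi+k\omega+O(r^2+kr^4+k^2r^6).
\]
Because $Nr^3\le1$, it follows that $\zeta_k=r\,[e^{i(\varphi+k\omega)}+O(r+N^2r^6)]$. The function $\alpha$ differs from its value $\alpha_*$ at $E_*$ by $O(|E-E_*|^p)$, by Eq.~\eqref{eq:holder}. So Lemma~\ref{lem:sum} shows that $\mathcal D$ equals $N^{-1}\sum_{k<N}\alpha_*(\varphi+k\omega)$, up to the error in Eq.~\eqref{eq:ring}.

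Divide this sum into blocks of $n$ terms. The block starting at $k_1$ equals
\[
n\,b_*(\varphi+k_1\Delta)+O(|\Delta|^p)=\int_{k_1}^{k_1+n}b_*(\varphi+k\Delta)\,\dd k+O(|\Delta|^p).
\]
An incomplete block contributes $O(1)$ to the sum, and $\Delta=O(|E-E_*|+r^2)$. Adding the blocks proves Eq.~\eqref{eq:ring}.
\end{proof}

The integral in Eq.~\eqref{eq:ring} equals $b_*(\varphi)$ where $\Delta=0$, and it is within $O(1/(N|\Delta|))$ of a constant elsewhere. If $\beta\ne0$, the plot therefore contains a ring with a $q$-fold modulation at
\[
r^2=\frac{\sigma(E_*)-\sigma(E)}{\beta},
\]
on the side of $E_*$ where this is positive. By Eq.~\eqref{eq:BNF}, every nonzero period-$n$ point near the origin has $\Delta=O(r^4)$. Hence this is the ring on which the bifurcating orbits lie~\cite{Meyer70}. The modulation does not involve the resonant normal-form coefficients that set the width of the islands. The LD thus marks the position of a chain even when its islands are too thin to be resolved.

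\subsection{Accuracy of the invariant manifolds}\label{sec:man}

To conclude, let $|\Tr\cM|>2$, with either sign of the trace. Let $\gamma(s)$ be a smooth curve in the energy shell that crosses the stable manifold of $\Gamma$ transversally at $s=0$. The crossing may be on any fold of the global manifold. Define
\[
D_\tau(s)=M_+(\gamma(s),\tau)-M_+(\gamma(0),\tau).
\]

\begin{theorem}\label{thm:valley}
There are $c,C,\epsilon_0>0$ such that, for all large $\tau$ and $|s|\le\epsilon_0e^{-\lambda\tau}$,
\begin{equation}\label{eq:valley}
|D_\tau(s)|\le C\bigl(|s|e^{\lambda\tau}\bigr)^p,\qquad
D_\tau(s)\ge c\bigl(|s|e^{\lambda\tau}\bigr)^p-C|s|^{p/2}.
\end{equation}
Consequently, $D_\tau$ has a valley in this window whose depth is bounded below independently of $\tau$, and each minimizer $s_\tau$ in the window satisfies
\[
|s_\tau|\le Ce^{-2\lambda\tau}.
\]
If $p<1$, $\gamma(0)\notin\Gamma$, and $K<0$ along all of $\Gamma$, then $|s_\tau|\asymp e^{-2\lambda\tau}$.
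\end{theorem}

The condition $K<0$ holds for all energies close enough to $E_s$. The exponent $2\lambda$ therefore cannot be improved for any PES.

\begin{proof}
A smooth planar diffeomorphism is $C^1$-conjugate to its linear part near a hyperbolic fixed point~\cite{Hartman60}. Let $\chi(\xi,\eta)$ be such a conjugacy for $\Pi$, and let $e_u,e_s$ be the eigenvectors onto which $D\chi(0)$ maps the basis vectors. The trajectory of $\gamma(s)$ reaches the section close to $w=0$ at a time $t_0(s)$ that is smooth in $s$. While it stays in the chart, its later crossings are
\[
w_k(s)=\chi\bigl(\Lambda^k\xi(s),\Lambda^{-k}\eta(s)\bigr),
\]
at times $t_k(s)$. Here $\xi(0)=0$, and $\xi'(0)\ne0$ by transversality.

Let $N$ be the largest index with $\tau-t_N(0)\ge T$. Since $t_k(0)=kT+O(1)$, we have $|\Lambda|^N\asymp e^{\lambda\tau}$. Put $\rho=|s||\Lambda|^N\le C\epsilon_0$. For small $\epsilon_0$, all crossings with $k\le N$ are in the chart, and
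\begin{equation}\label{eq:wk}
|w_k(s)-w_k(0)|\le C|s||\Lambda|^k,\qquad |w_k(0)|\le C|\Lambda|^{-k},\qquad |w_k(s)|\ge c|s||\Lambda|^k .
\end{equation}
Since $T(w)$ is even, $|T(w)-T(w')|\le C(|w|+|w'|)|w-w'|$. The time lag between the two trajectories is therefore
\begin{equation}\label{eq:lag}
|t_N(s)-t_N(0)|\le C(N|s|+\rho^2)=C\rho\,(N|\Lambda|^{-N}+\rho).
\end{equation}
The initial segments, up to $t_0(s)$ and $t_0(0)$, contribute a difference $O(|s|^p)$. Equation~\eqref{eq:split} gives
\begin{equation}\label{eq:D}
D_\tau(s)=O(|s|^p)+\sum_{k=0}^{N-1}\bigl[f(w_k(s))-f(w_k(0))\bigr]
+S\bigl(w_N(s),\tau-t_N(s)\bigr)-S\bigl(w_N(0),\tau-t_N(0)\bigr).
\end{equation}
Equations~\eqref{eq:Shol}, \eqref{eq:wk} and~\eqref{eq:lag} now imply $|D_\tau|\le C\rho^p$.

For the lower bound, note that $f(w)\asymp|w|^p$ for small $w$. Each bracket in Eq.~\eqref{eq:D} is at least $-C|\Lambda|^{-kp}$, because $f\ge0$. It is also at least $-C(|s||\Lambda|^k)^p$, by H\"older continuity. Moreover,
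\[
\sum_{k\ge0}\min\bigl(|s||\Lambda|^k,\,|\Lambda|^{-k}\bigr)^p\le C|s|^{p/2}.
\]
The bracket with $k=N-1$ is at least $c\rho^p-C|\Lambda|^{-Np}$. By Eq.~\eqref{eq:Sexp} and $A\ge0$, the difference of the two $S$ terms is at least $-C(|\Lambda|^{-Np}+\rho^{2p}+|t_N(s)-t_N(0)|)$. For small $\epsilon_0$ and large $\tau$, the lag and $\rho^{2p}$ are absorbed by $c\rho^p$, so
\[
D_\tau(s)\ge c\rho^p-C|s|^{p/2}-C|\Lambda|^{-Np}.
\]
If $|s|\ge|\Lambda|^{-2N}$, the last term is absorbed by the second. Otherwise $\rho^p\le|s|^{p/2}$, and the desired bound follows from $|D_\tau|\le C\rho^p$. This proves Eq.~\eqref{eq:valley}. At the ends of the window it gives $D_\tau\ge c\epsilon_0^p/2$ for large $\tau$. Together with $D_\tau(s_\tau)\le0$, it also gives $|s_\tau|\le Ce^{-2\lambda\tau}$.

For optimality, assume the additional hypotheses. Then $\Lambda>1$ and $\eta(0)\ne0$. For fixed $\kappa$, choose $s=O(\Lambda^{-2N})$ with $\xi(s)=\kappa\,\eta(0)\Lambda^{-2N}$. For each fixed $i\ge0$,
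\[
w_{N-i}(s)=\eta(0)\Lambda^{-N}\cM^{-i}(e_s+\kappa e_u)+o(\Lambda^{-N}),
\]
and the same formula with $\kappa=0$ holds for $w_{N-i}(0)$. The brackets in Eq.~\eqref{eq:D} with $k<N-i_0$ add up to $O(\Lambda^{-p(N+i_0)})$, and the lag is $o(\Lambda^{-pN})$. Use Eq.~\eqref{eq:Sexp} in the other terms, and let first $\tau\to\infty$ and then $i_0\to\infty$. Uniformly in $t'=\tau-t_N(0)\in[T,3T]$, we obtain
\[
\frac{\Lambda^{pN}D_\tau(s)}{|\eta(0)|^p}=\Phi(\kappa,t')+o(1),\qquad
\Phi(\kappa,t')=\int_{-\infty}^{t'}\bigl[\ell(t;e_s+\kappa e_u)-\ell(t;e_s)\bigr]\dd t .
\]

For $K<0$, every nonzero solution of Eq.~\eqref{eq:var} satisfies $\dd(xy)/\dd t=gy^2-Kx^2>0$. Hence $xy<0$ on the stable solution and $xy>0$ on the unstable one, at all times. The ratios $x_{e_u}/x_{e_s}$ and $y_{e_u}/y_{e_s}$ are thus continuous and nonzero. They are multiplied by $\Lambda^2$ in each period, so they are bounded on $(-\infty,3T]$.

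Choose $\kappa>0$ so that $\kappa$ times either ratio has modulus less than one there. For $p<1$ and $0<|u|<1$, strict concavity gives $(1+u)^p+(1-u)^p<2$. Therefore $\Phi(\kappa,t')+\Phi(-\kappa,t')\le-c$ for all $t'\in[T,3T]$. It follows that $D_\tau(s_\tau)\le-ce^{-p\lambda\tau}$. The first inequality in Eq.~\eqref{eq:valley} then forces $|s_\tau|\ge ce^{-2\lambda\tau}$.
\end{proof}

The error in the position of the manifold is thus of the order of the square of the width of the valley. An accuracy $d$ is reached at $\tau=(2\lambda)^{-1}\ln(1/d)+O(1)$, which makes the criterion $\tau>\lambda^{-1}$ of Refs.~\cite{Revuelta21,Revuelta24} quantitative. At the KCN threshold, $\Tr\cM\approx2.61$ and $\Lambda\approx2.14$. The error bound then decreases by a factor of about $4.6$ with each stretch period.

\section{Summary}\label{sec:summary}

We have proved that the $p$-norm LD determines the complete set of bifurcation energies of the stretch PO above a collinear saddle. In the stable range, these are exactly the energies at which its long-time contours cease to be ellipses. The result needs no genericity hypothesis, because the change of sign of the bending force constant that permits stabilization also makes every resonance visible. When the zeros of this constant are simple, the contrast is of order $n^{-p-3/2}$. For the resonances with $n\geq3$, $n\neq4$, and nonzero twist, the pattern persists off resonance, on the ring where the new orbits appear.

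In the unstable ranges, the valleys of the LD converge to the global invariant manifolds at the optimal rate $e^{-2\lambda\tau}$. Just above the barrier, the stable manifold is precisely the set on which the excess $M_+-\bar F\tau$ remains bounded.

These results concern the collinear orbit. They do not cover the POs around the absolute minimum of KCN, or the two noncollinear orbits born at $1343.2\,$cm$^{-1}$. The constants and the energy range of Theorem~\ref{thm:low} have not been evaluated for the fitted PES, and the simple-zero hypothesis of Theorem~\ref{thm:contrast} has not been checked on it. Theorem~\ref{thm:main} depends on neither of these.

\end{document}
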